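# Integrable Boundaries for Quad-Graph Systems: Vanishing Entropy Forces Boundary Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which boundary conditions preserve the integrability of the Adler–Bobenko–Suris equations, including Q4. The boundary may involve any finite number of neighbouring vertices and any finite number of internal degrees of freedom. For generic edge labels and a nontrivial change of label at the boundary, we prove that the degrees of the initial-boundary value problem grow either at most quadratically or exponentially. The first case occurs if and only if the boundary has a zero curvature representation of Sklyanin type, and if and only if it can be written in a form satisfying the three-dimensional boundary consistency condition. Such a boundary is described either by a birational involution of a ruled surface or by a section of that surface. In both cases the problem is solved by a method of images. The second case contains the singular boundary of Atkinson and Joshi.

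*Key words:* quad-graph equations; integrable boundary; 3D boundary consistency; algebraic entropy; zero curvature representation

## 1 Introduction

A boundary condition imposed on an integrable equation is expected to destroy integrability unless it is very special. The usual way to find the special ones is Sklyanin's [17]: one asks for a boundary matrix intertwining the Lax matrix at two values of the spectral parameter. Another approach uses higher symmetries [3, 11].

For quad-graph equations
$$Q(u_{00},u_{10},u_{01},u_{11};a,b)=0,$$
integrability in the bulk is expressed by 3D consistency [7, 14], which led to the Adler–Bobenko–Suris (ABS) list [1]. Caudrelier, Crampé and Zhang [9] attached an equation $q(x,y,z;a)=0$ and a change of label $a\mapsto\sigma(a)$ to each boundary triangle. They called the boundary integrable when it is consistent with $Q$ on half of a rhombic dodecahedron. They found examples by folding $Q$ and checked that these have boundary matrices. Caudrelier, van der Kamp and Zhang [10] derived the boundary matrix from a dual consistency condition, and Sun and Zhang [18] classified the consistent equations that come from a factorization of $Q$.

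These works start from an algebraic criterion. They leave open whether the criterion is necessary: a boundary might fail it and still have integrable dynamics. To decide this one needs a notion of integrability that presupposes no structure, and algebraic entropy [6, 19] is the standard one. It has been studied for bulk lattice equations and their reductions in [13, 15, 19].

We prove that vanishing entropy forces both a boundary matrix and boundary consistency. We make no folding, symmetry or linearity assumption on the boundary, we do not restrict it to three points, and we do not assume that $\sigma$ is an involution. We know of no earlier result of this kind. A converse in a similar spirit, for the bulk Yang–Baxter equation of spin chains, is proved by other means in [16]. Our results also address two questions raised in [9]: the initial-boundary value problem, and the relation with the singular boundaries of [5].

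The proof uses three known ideas: the nonlinear method of images (see [8]), the description of Lax matrices by elementary modifications of vector bundles (see [4]), and the use of heights to measure growth (see [12]). The new ingredient is an inequality bounding the sum of all past outgoing degrees by a fixed number of future ones.

Section 2 contains the definitions and the main results. In Section 3 we describe the solution for an arbitrary boundary through its mirror data. Section 4 treats boundaries that have a boundary matrix, and Section 5 proves exponential growth for all the others. Examples are given in Section 6, and the last section discusses what remains open.

## 2 Quad-graph systems with a general boundary

### 2.1 The bulk equations

We write the ABS polynomials $Q(x,y,v,w;a,\lambda)$ in the forms used in [9]:

$$
\begin{aligned}
\text{(Q1)}\ \ &a(x-v)(y-w)-\lambda(x-y)(v-w)+\delta^2a\lambda(a-\lambda),\\
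\text{(Q2)}\ \ &a(x-v)(y-w)-\lambda(x-y)(v-w)+a\lambda(a-\lambda)(x+y+v+w-a^2+a\lambda-\lambda^2),\\
\text{(Q3)}\ \ &(\lambda^2-a^2)(xw+yv)+\lambda(a^2-1)(xy+vw)-a(\lambda^2-1)(xv+yw)\\
&\quad-\delta^2(a^2-\lambda^2)(a^2-1)(\lambda^2-1)/(4a\lambda),\\
\text{(Q4)}\ \ &\operatorname{sn}a\,(xy+vw)-\operatorname{sn}\lambda\,(xv+yw)-\operatorname{sn}(a-\lambda)\big(xw+yv-\operatorname{sn}a\operatorname{sn}\lambda\,(1+\nu^2xyvw)\big),\\
\text{(H1)}\ \ &(x-w)(y-v)+\lambda-a,\\
\text{(H2)}\ \ &(x-w)(y-v)+(\lambda-a)(x+y+v+w)+\lambda^2-a^2,\\
\text{(H3)}\ \ &a(xy+vw)-\lambda(xv+yw)+\delta^2(a^2-\lambda^2).
\end{aligned}
$$

Here $\nu$ is the modulus of $\operatorname{sn}$. The equations A1 and A2 become Q1 and Q3$_{\delta=0}$ after $u\mapsto-u$ or $u\mapsto1/u$ on every second vertex. This changes no degree, so they need no separate treatment.

Fields take values in $\mathbb P^1$. Labels lie on a curve $\mathcal C$, which is $\mathbb P^1$ except for Q4, where it is $\mathbb C$ modulo the periods $2\omega_1,2\omega_2$ of $\operatorname{sn}$. A finite group $G$, of order $n$, acts on labels and fields:

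- for Q3 and H3 it is generated by $(\lambda,v)\mapsto(-\lambda,-v)$;
- for Q4 it is generated by $(\lambda,v)\mapsto(\lambda+\omega_1,-v)$ and $(\lambda+\omega_2,1/(\nu v))$, where $\operatorname{sn}(\lambda+\omega_1)=-\operatorname{sn}\lambda$ and $\operatorname{sn}(\lambda+\omega_2)=1/(\nu\operatorname{sn}\lambda)$;
- otherwise it is trivial.

Writing $Q=\alpha vw+\beta v+\beta'w+\alpha'$, the equation $Q=0$ becomes the Möbius transformation $w=L[v]$, with
$$L(y,x;a,\lambda)=\begin{pmatrix}-\beta&-\alpha'\\ \alpha&\beta'\end{pmatrix},\qquad \det L=\rho(a,\lambda)\,h(x,y;a).$$
Table 1 lists $\rho$ and $h$, together with a finite set $\Sigma\subset\mathcal C$ and substitutions used below. We read $h$ as a form of bidegree $(2,2)$ and call an edge *regular* if $h\ne0$ on it.

**Table 1.** Singularities of the Lax matrices.

| | $\rho$ | $h$ | $\Sigma$ | Substitution |
|---|---|---|---|---|
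| Q1 | $\lambda(a-\lambda)$ | $\delta^2a^2-(x-y)^2$ | $0,\infty$ | $v=\lambda v'$ at $\infty$ |
| Q2 | $\lambda(a-\lambda)$ | $2a^2(x+y)-(x-y)^2-a^4$ | $0,\infty$ | $v=\lambda^2+\lambda v'$ at $\infty$ |
| Q3 | $(\lambda^2-a^2)(\lambda^2-1)$ | $a(x^2+y^2)-(1+a^2)xy+\frac{\delta^2(a^2-1)^2}{4a}$ | $0,\pm1,\infty$ | $v=\lambda v'$ at $\infty$, $v=v'/\lambda$ at $0$ |
| Q4 | $\operatorname{sn}\lambda\operatorname{sn}(a-\lambda)$ | $\operatorname{sn}^2a\,(1+\nu^2x^2y^2)-x^2-y^2+2\operatorname{cn}a\operatorname{dn}a\,xy$ | $G\cdot0$ | none |
| H1 | $\lambda-a$ | $1$ | $\infty$ | none |
| H2 | $2(\lambda-a)$ | $x+y+a$ | $\infty$ | $v=v'-\lambda$ |
| H3 | $a^2-\lambda^2$ | $xy+\delta^2a$ | $\infty$ | $v=\lambda v'$ |

For a field $\mathbb E$, let $\mathbb E(\lambda)$ be the function field of $\mathcal C$ over $\mathbb E$. The *value* at $p\in\mathcal C$ of a nonzero matrix or form over $\mathbb E(\lambda)$ is taken after rescaling it to be finite and nonzero at $p$. The *defect* of an invertible matrix at $p$ is the order of vanishing of its determinant after this rescaling. The sign $\propto$ means equality up to a nonzero scalar.

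**Lemma 2.1.** *Consider regular edges whose labels are transcendental over $\mathbb C$.*

(a) *$L(y,x;a,g\lambda)\propto gL(y,x;a,\lambda)g^{-1}$ for $g\in G$.*

(b) *$L$ has defect $0$ outside $\Sigma\cup Ga$. At $ga$ it has defect $1$ and kernel $gy$.*

(c) *The product of the matrices $L$ along a path of even length has defect at most $C_0$ at each point of $\Sigma$, where $C_0$ depends only on $Q$.*

*Proof.* Part (a) follows by substitution in $Q$. Part (b) follows from (a), Table 1 and $Q|_{\lambda=a}\propto(x-w)(y-v)$.

For (c), fix $p\in\Sigma$ and apply the substitution of Table 1, if there is one at $p$, to both $v$ and $w$. This conjugates every $L$ by the same matrix. It therefore suffices to show that two consecutive conjugated matrices have a product of defect $0$.

At $\infty$ for Q1, Q2, Q3, H3, the new polynomial is $O(\lambda^2)$, $O(\lambda^2)$, $O(\lambda^3)$, $O(\lambda^2)$ respectively. At $0$ for Q3 it is $O(\lambda^{-1})$. Comparison with $\rho$ shows that each matrix then has defect $0$.

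In the remaining cases each matrix has defect $1$. For the Q family, (a) reduces us to $p=0$, or $p=1$ for Q3. There $Q\propto(x-v)(y-w)$, so $L$ has kernel $x$ and image $y$. For H1 and H2, kernel and image are both $\infty$. In either situation the product of two consecutive matrices vanishes at $p$ and its determinant has a double zero. Its defect is therefore $0$. ∎

We use the following standard consequences of 3D consistency [1, 7, 14].

The *zero curvature relation* says that, on a quadrilateral satisfying $Q=0$, the two products of Lax matrices joining opposite vertices are proportional.

Next, give a vertex an indeterminate value $x$ and indeterminate neighbours $v_l$, $l\in I$, in directions with independent labels. These data extend uniquely to a solution on the cube $\{0,1\}^I$. The value $U(x;(v_l)_{l\in I})$ at the opposite vertex is symmetric in the labelled neighbours. It is obtained from $v_l$ by a product of Lax matrices in the other directions, evaluated at the label of $v_l$. Hence **$U$ has degree one in each $v_l$**.

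### 2.2 Local boundaries

We work on the wedge $0\le j\le i$ of $\mathbb Z^2$, which is the part of a half-plane influenced by its boundary. The edge from $(i-1,j)$ to $(i,j)$ has label $a_i$, and the edge from $(i,j-1)$ to $(i,j)$ has label $b_j=\sigma(a_j)$.

Throughout, $\sigma:\mathcal C\to\mathcal C$ is a nonconstant morphism with **$\sigma\notin G$**. This says that the boundary really changes the label. For $\sigma\in G$ the polynomial $Q(\,\cdot\,;a,\sigma(a))$ factorizes.

Put
$$u_i=u_{i,0},\qquad x_t=u_{t,t},\qquad y_t=u_{t,t-1}.$$
The boundary triangles are $(x_{t-1},y_t,x_t)$. The *inputs* $(a_i,u_i)$, $i\ge1$, are independent indeterminates.

**Definition 2.2.** A *local boundary* consists of an irreducible variety $X$ with generic point $\xi$, a rational map $x:X\dashrightarrow\mathbb P^1$, an integer $m\ge1$ and a rational rule
$$\xi_1=\Phi(\xi;a_1,u_1,\dots,a_m,u_m)\in X.$$
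We set $x_0=x(\xi)$ and $x_1=x(\xi_1)$, and compute the row $u_{i,1}$ from $Q=0$. We require that:

- the edges in row $0$ and between rows $0$ and $1$ are regular;
- the new data $(\xi_1;a_2,u_{2,1};a_3,u_{3,1};\dots)$ are again generic and independent.

The state $\xi$ may store earlier field values, an external driving, or variables belonging to the boundary. The two requirements allow the rule to be iterated.

For $m=1$ it is enough that $\Phi$ be dominant and that the two edges of the first triangle be regular. Indeed, by induction $u_{i+1,1}$ is a Möbius image of the new indeterminate $u_{i+1}$. By Table 1 the top edge of each quadrilateral is then regular, and the zero curvature relation makes the fourth edge regular. In particular, the definition includes every *scalar boundary equation* $z=f(x,y;a)$ with $f$ rational and nonconstant and $h(y,f;\sigma(a))\not\equiv0$. This is the setting of [9], with $\xi=x_0$.

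Let $\mathbb F$ be the field generated by $\xi$ and all inputs. Let $\mathbb F_t$ be generated by $\xi$ and the first $t$ inputs. The time shift
$$\tau\xi=\xi_1,\qquad \tau a_i=a_{i+1},\qquad \tau u_i=u_{i+1,1}$$
is an injective endomorphism of $\mathbb F$. We extend it to the algebraic closure $\overline{\mathbb F}$ and let it fix $\lambda$. The solution on the wedge is $u_{i+j,j}=\tau^ju_i$, and all its edges are regular.

### 2.3 Three notions of integrability

For $F\in\mathbb F$, let $\operatorname{Deg}F$ be the sum of its degrees in $u_1,u_2,\dots$. Put
$$D(t)=\max_{j\le i\le t}\operatorname{Deg}u_{i,j}.$$
The same degrees occur for numerical labels that are algebraically independent over the field of definition, hence for almost every sequence of labels.

Next, let $M(\lambda)=L(x_1,y_1;b_1,\lambda)L(y_1,x_0;a_1,\lambda)$.

**Definition 2.3.** A *boundary matrix* is a nonzero $2\times2$ matrix $K$ over $\mathbb F(\lambda)$ such that
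$$(\tau K)(\lambda)\,M(\lambda)\propto M(\sigma\lambda)\,K(\lambda).\tag{2.1}$$

This is the zero curvature representation of [9], except that $K$ may have rank one.

Finally, a *three-point presentation* is a finite tuple $\eta$ of elements of $\mathbb F$, algebraically independent from the inputs, such that $x_0$ is a rational function of $\eta$ and $\tau\eta$ is a rational function of $(\eta,a_1,u_1)$. It is a local boundary with $m=1$ generating the same solution.

Given a presentation, attach to $x_0$ two independent neighbours $v_1,v_2$ with labels $a_1,a_2$. Solve the wedge up to $(2,2)$ using the two directions in this order, and let $\eta_2$ be the final state. Mark with a prime the result of using the opposite order. Note that $u_{2,0}=u'_{2,0}$.

**Definition 2.4.** The presentation is *boundary consistent* if
$$\eta_2=\eta_2'\qquad\text{and}\qquad Q(u_{2,0},u_{2,1},u'_{2,1},u_{2,2};b_1,b_2)=0.\tag{2.2}$$

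For $\eta=x_0$, this is exactly the 3D boundary consistency condition of [9], with its four triangles and four quadrilaterals.

**Theorem 2.5.** *For every ABS equation and every local boundary, the following are equivalent:*

(i) $\liminf_{t\to\infty}t^{-1}\log D(t)=0$;

(ii) $D(t)=O(t^2)$;

(iii) *there is a boundary matrix;*

(iv) *there is a boundary consistent three-point presentation.*

*For a scalar boundary equation, these conditions hold if and only if the equation itself is 3D boundary consistent.*

The implication (ii) ⇒ (i) is trivial. Section 4 proves (iii) ⇒ (iv) ⇒ (ii) and the last assertion. Section 5 proves (i) ⇒ (iii).

## 3 Mirror data

### 3.1 The method of images

Let $T_t=(\tau^{t-1}M)\cdots(\tau M)M$ be the product of Lax matrices from $x_0$ to $x_t$. Define $v_i$ and $c_j$ by
$$
\begin{aligned}
u_i&=L(u_{i-1},u_{i-2};a_{i-1},a_i)\cdots L(u_1,u_0;a_1,a_i)[v_i],\\
x_j&=L(y_j,x_{j-1};a_j,b_j)\,T_{j-1}(b_j)[c_j].
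\end{aligned}\tag{3.1}
$$
All these matrices are invertible, by Lemma 2.1 and $\sigma\notin G$. One should think of $v_i$ and $c_j$ as the neighbours of $x_0$ in the directions $a_i$ and $b_j$. We call the $c_j$ the *mirror data*.

The field $\mathbb F_t$ is also generated by $\xi$ and the pairs $(a_i,v_i)$ with $i\le t$. From now on we use these pairs as inputs.

The $2n$ points of $\mathcal N_j=Ga_j\cup Gb_j$ are the *nodes of index $j$*. Put $\kappa_{ga_j}=gv_j$ and $\kappa_{gb_j}=gc_j$. The zero curvature relation gives $y_j=T_{j-1}(a_j)[v_j]$. By Lemma 2.1, the matrix $T_t$ therefore has

- defect $1$ and kernel $\kappa_p$ at each node $p$ of index at most $t$;
- defect at most $C_0$ on $\Sigma$;
- defect $0$ elsewhere.

Taking kernels in $T_{t+j}=(\tau^tT_j)T_t$ gives
$$\tau^tv_j=T_t(a_{t+j})[v_{t+j}],\qquad \tau^tc_j=T_t(b_{t+j})[c_{t+j}].\tag{3.2}$$
Since $M$ and $\tau\xi$ are defined over $\mathbb F_m$, we have $\tau\mathbb F_i\subset\mathbb F_{i+1}$ for $i\ge m$. Hence $c_j$ is defined over $\mathbb F_{j+m}$.

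**Proposition 3.1.** *For every local boundary,*
$$u_{i,j}=U(x_0;v_1,\dots,v_i,c_1,\dots,c_j).\tag{3.3}$$
*The same formula with $i=j=t$ and one more neighbour $Z$, of label $\lambda$, gives $T_t(\lambda)[Z]$. Moreover,*
$$\operatorname{Deg}v_i\le2i,\qquad D(t)\le\sum_{j\le t}(\operatorname{Deg}v_j+\operatorname{Deg}c_j),\qquad \deg_{v_k}c_j\le4jD(j).\tag{3.4}$$

*Proof.* If $x_0$, all labels and all $v_i,c_j$ are independent, then $U$ is computed row by row from (3.1) and
$$u_{i+1,j}=L(u_{i,j},u_{i,j-1};b_j,a_{i+1})[u_{i+1,j-1}].$$
At the actual values every matrix applied is invertible. So $U$ is a morphism near that point and takes the value $u_{i,j}$ there. The same argument applies to $T_t(\lambda)[Z]$.

In particular, the coprime numerator and denominator of $U$ do not both vanish at the actual values. They have degree at most one in each neighbour, which gives the second inequality.

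The other two follow by inverting (3.1), since $L$ has degree one in each endpoint. For the third, note that each $u_i$ has degree at most one in $v_k$, so that $\deg_{v_k}u_{i,l}\le D(j)$ for $i\le j$. ∎

### 3.2 Vector bundles

Let $V_0$ be the trivial bundle on $\mathcal C$ of linear forms in $Z\in\mathbb C^2$. Let $V_t\subset V_0$ be the subsheaf of forms that vanish on $\kappa_p$ at each node $p$ of index at most $t$. It has degree $-2nt$.

We regard $\operatorname{Sym}^rV_t$ as a sheaf of binary forms of degree $r$. At a node $p$, choose a local parameter $\varepsilon$ and a basis $\ell,\ell'$ of linear forms with $\ell(\kappa_p)=0$. Then $\operatorname{Sym}^rV_t$ has the local basis
$$\ell^{\,i}(\varepsilon\ell')^{r-i},\qquad0\le i\le r.\tag{3.5}$$

Let $\mathcal M_t$ be the line bundle of scalars $f$ for which $fT_t$ has no poles, and let $\Delta=C_0\sum_{p\in\Sigma}p$. By the list of defects above, the rows of $T_t$ give inclusions
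$$V_t(-\Delta)\subset\mathcal M_t\otimes V_0\subset V_t,\qquad\deg\mathcal M_t=-nt+O(1).\tag{3.6}$$
Here and below, $O(1)$ is bounded independently of $t$.

For a binary form $\varphi$ over $\mathbb F(\lambda)$, put
$$(\Theta\varphi)(Z)=(\tau\varphi)(MZ),\qquad\text{so that}\qquad\Theta^t\varphi=(\tau^t\varphi)\circ T_t .$$
If $\varphi\neq0$ has degree $r$, let $\mathcal L_t(\varphi)$ be the line subbundle of $\operatorname{Sym}^rV_t$ that it spans. The degree of $\mathcal L_0(\tau^t\varphi)$ does not depend on $t$. Thus (3.6) gives, for fixed $\varphi$,
$$\deg\mathcal L_t(\Theta^t\varphi)=-rnt+O(1).\tag{3.7}$$

## 4 Boundaries with a zero curvature representation

### 4.1 The two types of boundary matrix

**Proposition 4.1 (mirror type).** *Let $K$ be an invertible boundary matrix. Then $\sigma$ is an automorphism normalizing $G$, and $g_0=\sigma^2$ lies in $G$. For $g\in G$ and $g'=\sigma g\sigma^{-1}$,*
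$$K(g\lambda)\,g\propto g'K(\lambda),\qquad K(\sigma\lambda)K(\lambda)\propto g_0.\tag{4.1}$$
*For every $j$, the matrix $K$ has defect $0$ at $a_j$, and $c_j=K(a_j)[v_j]$.*

*Proof.* Let $K$ be defined over $\mathbb F_N$. Iterating (2.1) gives
$$(\tau^tK)(\lambda)T_t(\lambda)\propto T_t(\sigma\lambda)K(\lambda).\tag{4.2}$$
The points of $\Omega_j=\mathcal N_j\cup\sigma^{-1}\mathcal N_j$ are transcendental over $\mathbb C$ and algebraic over $\mathbb C(a_j)$. Hence the sets $\Omega_j$ are disjoint, $\sigma$ is unramified on them, and $K$ has defect $0$ on $\Omega_j$ for $j>N$.

The number of points where $\tau^tK$ has positive defect does not depend on $t$. For large $t$ we can therefore choose $j$ with $N<j\le t$ such that $\tau^tK$ also has defect $0$ on $\Omega_j$. Comparing defects and kernels in (4.2) on $\Omega_j$, we find
$$\sigma^{-1}\mathcal N_j=\mathcal N_j,\qquad K(p)[\kappa_p]=\kappa_{\sigma p}\quad(p\in\mathcal N_j).$$

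The first equality gives $\deg\sigma=1$. Since $\sigma\notin G$, no point of $Ga_j$ is mapped into $Ga_j$. So $\sigma$ exchanges $Ga_j$ and $Gb_j$, which proves the assertions about $\sigma$. The second equality gives $c_j=K(a_j)[v_j]$. It also gives (4.1), because $(a_j,v_j)$ is generic over $\mathbb F_N$.

Finally, by (3.2) and (4.2), the last assertion for the index $j$ is equivalent to the image under $\tau^{j-1}$ of that assertion for the index $1$. As $\tau$ is injective, it holds for all $j$ once it holds for one. ∎

**Proposition 4.2 (singular type).** *Let $\psi$ be a squarefree binary form of degree $r\ge1$ over $\mathbb F(\lambda)$ with $\Theta\psi\propto\psi$. Then $r=1$, and the root $\gamma(\lambda)$ of $\psi$ satisfies*
$$\tau\gamma=M[\gamma],\qquad\gamma(g\lambda)=g\gamma(\lambda)\quad(g\in G),\qquad c_j=\gamma(b_j)\quad(j\ge1).\tag{4.3}$$
*Such a form exists if and only if there is a boundary matrix of rank one.*

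*Proof.* Let $\psi$ be defined over $\mathbb F_N$. At a node $p$ of index $j>N$, the value of $\psi$ is squarefree. Let $\mu_p\in\{0,1\}$ be the multiplicity of $\kappa_p$ as a root of this value. We have $\mu_p=0$ on $Ga_j$, since $v_j$ is transcendental over $\mathbb F_N(a_j)$.

By (3.5), a section $f\psi$ of $\operatorname{Sym}^rV_t$ has $\operatorname{ord}_pf\ge r-\mu_p$. Summing over nodes of index $N<j\le t$ and using (3.7),
$$-rnt+O(1)=\deg\mathcal L_t(\psi)\le-2rn(t-N)+\sum_p\mu_p .$$
Since $\sum\mu_p\le nt$, this forces $r=1$ and $\mu_p=1$ at all but finitely many of the points $gb_j$. So $\gamma(gb_j)=gc_j$ for large $j$, which gives the second identity in (4.3). The first is a restatement of $\Theta\psi\propto\psi$. The third extends to all $j$ by (3.2) and the injectivity of $\tau$.

If $K$ has rank one, (2.1) shows that a nonzero row of $K$ is such a form. Conversely, given $\psi$, the product of the column $\gamma(\sigma\lambda)$ and the row $\psi$ satisfies (2.1). ∎

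In geometric terms, (4.1) says that $(\lambda,Z)\mapsto(\sigma\lambda,K(\lambda)[Z])$ induces a birational involution of the ruled surface $(\mathcal C\times\mathbb P^1)/G$. Similarly, $\gamma$ defines a section of that surface. In both cases (3.3) becomes a closed solution of the initial-boundary value problem, with $c_j=K(a_j)[v_j]$ or $c_j=\gamma(b_j)$.

### 4.2 Consistency and quadratic growth

We first note that (2.2) is equivalent to
$$\eta_2=\eta_2'\qquad\text{and}\qquad T_2\propto T_2'.\tag{4.4}$$
Indeed, compute $T_2$ and $T_2'$ along paths through $u_{2,0}$. The products from $x_0$ to $u_{2,0}$ agree. If $u_{2,2}=u'_{2,2}$, the condition $T_2\propto T_2'$ is therefore the zero curvature relation for the quadrilateral in (2.2). That relation follows from $Q=0$, and it gives back $Q=0$ on comparing kernels at $\lambda=b_2$.

*Proof of* (iii) ⇒ (iv). Let $\eta$ consist of $x_0$ and generators of the field of definition of $K$ (up to a scalar), or of $\gamma$ in the rank one case. By Propositions 4.1 and 4.2, $c_1$ is rational in $(\eta,a_1,v_1)$. Hence so are $x_1$, $M$ and $\tau\eta$.

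If $\eta$ is defined over $\mathbb F_N$, it follows by induction that $\tau^N\eta$ and $T_N$ are too. By (3.2), the images of the inputs under $\tau^N$ are independent over $\mathbb F_N$. Since $\tau$ is injective, $\eta$ is independent from the inputs. Thus $\eta$ is a three-point presentation.

Exchanging the first two inputs exchanges $c_1$ and $c_2$. By Proposition 3.1 and the symmetry of $U$, it fixes $x_2$, and it fixes $T_2$ up to a scalar. It therefore fixes $\tau^2K\propto T_2(\sigma\lambda)KT_2^{-1}$, or $\tau^2\gamma=T_2[\gamma]$. This is (4.4). ∎

*Proof of* (iv) ⇒ (ii). Write $c_1=S(\eta;a_1,v_1)$. Applying $\tau^t$ to (4.4) and using (3.2), we see that exchanging the inputs $t+1$ and $t+2$ fixes $\tau^{t+2}\eta$ and $T_{t+2}$. It then fixes all later states and matrices. So $T_j$ is, up to a scalar, symmetric in the first $j$ inputs.

Now $c_j$ is the kernel of $T_j$ at $b_j$. Computing it with the $j$th input placed first gives $c_j=S(\eta;a_j,v_j)$. Hence $\operatorname{Deg}c_j=O(j)$, and (3.4) gives $D(t)=O(t^2)$. ∎

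*The scalar case.* A consistent scalar equation satisfies (iv). Conversely, suppose that a scalar equation satisfies (iii), and write $c_1=S(x_0;a_1,v_1)$. Apply $\tau^N$ to $S(x_0;a_1,v_1)=K(a_1)[v_1]$, with $N$ as above. The pair $\tau^N(a_1,v_1)$ is generic over $\mathbb F_N$, while $x_N$ and $\tau^NK$ are defined over $\mathbb F_N$. Therefore
$$K(\lambda)[Z]=S(x_0;\lambda,Z)\tag{4.5}$$
identically. In the rank one case we get $\gamma(\sigma\lambda)=S(x_0;\lambda,Z)$ in the same way. So the consistent presentation constructed above has $\mathbb C(\eta)=\mathbb C(x_0)$, and it is the given equation. ∎

## 5 Boundaries without a zero curvature representation

In this section we assume that there is no boundary matrix, and prove that $D(t)$ grows exponentially.

We single out one input value $s=v_k$, with $k$ to be chosen later. Let $\mathbb K$ be the algebraic closure of the field generated by $\xi$, all $a_i$, and all $v_i$ with $i\ne k$. Then $\mathbb F\subset\mathbb K(s)$. Put
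$$d_j=\deg_sc_j,\qquad H_t=1+\sum_{j\le t}d_j\quad(t\ge k).$$
For a form $\varphi$ over $\mathbb F(\lambda)$, let $\deg_s\varphi$ be its degree in $s$ after scaling its coefficients to be coprime elements of $\mathbb K(\lambda)[s]$.

### 5.1 A form of low degree

**Proposition 5.1.** *There are a binary form $\varphi$ of degree $r\ge1$ and a constant $C$, both independent of $k$, such that*

(a) $\deg_s\Theta^t\varphi\le C(d_{t+m}+d_{t+m+1})$ *for $t\ge k$;*

(b) *the forms $\Theta^l\varphi$, $l\ge0$, span all forms of degree $r$ over $\mathbb F(\lambda)$.*

*Proof.* Let $\mathbb F^{(j)}$ be generated by $\xi$ and all inputs except $(a_j,v_j)$. Write $c_j=S_j(a_j,v_j)$, with $S_j(\lambda,Z)$ defined over $\mathbb F^{(j)}$. For $j\ge m$, both $M$ and $\tau\xi$ are defined over $\mathbb F^{(j+1)}$. Then (3.2) gives $\tau\mathbb F^{(j)}\subset\mathbb F^{(j+1)}$ and
$$(\tau S_j)(\lambda,M(\lambda)[Z])=M(\sigma\lambda)[S_{j+1}(\lambda,Z)].\tag{5.1}$$
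So the degree $e$ of $S_j$ in $Z$ is the same for all $j\ge m$. For $j>k$, the degree of $S_j$ in $s$ is $d_j$.

We now construct nonzero forms $\varphi_j$ of positive degree, for $j\ge m$. The degree bounds stated hold for $j>k$.

- **Case $e\ge2$.** Write $S_j$ as a ratio of two coprime binary forms, and let $\varphi_j$ be their Jacobian. It has degree $2e-2$, and $\deg_s\varphi_j\le2d_j$.
- **Case $e=1$.** Write $S_j=K_j(\lambda)[Z]$. By (5.1), $(\tau K_j)M\propto M(\sigma\lambda)K_{j+1}$. Since $K_j$ is not a boundary matrix, $A_j=K_j^{-1}K_{j+1}$ is not scalar. Moreover $A_{j+1}\propto M^{-1}(\tau A_j)M$. Let $\varphi_j(Z)=\det(Z,A_jZ)$. Then $\deg_s\varphi_j\le d_j+d_{j+1}$.
- **Case $e=0$.** Let $\ell_j(Z;\lambda)$ be a linear form with root $S_j(\lambda)$. Let $\varphi_j(Z;\lambda)=\prod_{\sigma\mu=\lambda}\ell_j(Z;\mu)$ be its norm along $\sigma$. Then $\deg_s\varphi_j\le d_j\deg\sigma$.

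In each case (5.1) gives $\varphi_{j+1}\propto\Theta\varphi_j$. Thus $\varphi=\varphi_m$ satisfies (a).

Let $\Pi$ be the span of the $\Theta^l\varphi$. The map $\Theta$ sends $\Pi$ into itself and preserves linear independence, so it sends a basis of $\Pi$ to a basis of $\Pi$. Suppose that $\pi=\dim\Pi\le r$. The Wronskian of a basis is then a nonzero form of degree $\pi(r+1-\pi)>0$. Up to a scalar it depends only on $\Pi$, and it is covariant under $GL_2$. Hence it is invariant under $\Theta$ up to a scalar, and so is its squarefree part. Proposition 4.2 then gives a boundary matrix, a contradiction. This proves (b). ∎

For $N\ge0$, let $\Lambda_N\subset\mathcal C(\overline{\mathbb F})$ be the set of points where the values of $\varphi,\dots,\Theta^N\varphi$ fail to span. These sets decrease and are finite for large $N$. Fix $N$ such that $\Lambda_N=\Lambda_{N+1}$ is finite, and call this set $\Lambda$.

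**Lemma 5.2.** *Every point of $\Lambda$ is a node or is periodic under $\tau$.*

*Proof.* Outside $\Sigma\cup\mathcal N_1$ the matrix $M$ has defect $0$. There the forms $\Theta\varphi,\dots,\Theta^{N+1}\varphi$ fail to span exactly on $\tau\Lambda$. Hence
$$\Lambda\subset\tau\Lambda\cup\Sigma\cup\mathcal N_1.$$
Starting from $p\in\Lambda$, take successive preimages under $\tau$ inside $\Lambda$. If we reach $\mathcal N_1$, then $p$ is a node. If we reach $\Sigma$, then $p$ is fixed by $\tau$. Otherwise the sequence repeats, and $p$ is periodic. ∎

We now **choose $k$** so large that the finitely many points in the orbits of periodic points of $\Lambda$ are algebraic over $\mathbb F_{k-1}$. Since $\tau$ raises the index of a node by one, no node is periodic. By Lemma 5.2,
$$\tau^t\Lambda\subset\mathcal C(\mathbb K),\qquad\text{and }\tau^t\Lambda\text{ contains no node of index}\le t.\tag{5.2}$$

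### 5.2 Bounded instability

The nodes lie in $\mathcal C(\mathbb K)$, and each $\kappa_p$ is a morphism from the $s$-line to $\mathbb P^1$. For $s_0\in\mathbb P^1(\mathbb K)$, let $V_t^{s_0}$ be the bundle defined like $V_t$ by the points $\kappa_p(s_0)$. For a rank two bundle $V$, let
$$\iota(V)=\max_{\mathcal L}\,(2\deg\mathcal L-\deg V),$$
where $\mathcal L$ runs over line subbundles. This number is unchanged by an extension of algebraically closed ground fields.

**Lemma 5.3.** *The numbers $\iota(V_t^{s_0})$ are bounded above independently of $t$ and $s_0$.*

*Proof.* Imposing the condition at one node changes $\iota$ by at most $1$. Let $B_i$ be defined by the conditions at $Ga_j$ for $j\le i$ and at $Gb_j$ for $j\le i-m$. It differs from $V_i$ at no more than $nm$ nodes, so it suffices to treat $B_i$. The point of this choice is that $B_i$ is defined over $\mathbb F_i$.

Let $B$ be $B_i$ or one of its specializations, and let $B'$ be the corresponding $B_{i+1}$. Suppose that $B$ is defined over an algebraically closed field over which $(a_{i+1},v_{i+1})$ is generic. We claim that
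$$\iota(B')\le\max(\iota(B),3n).\tag{5.3}$$

This is clear if $\iota(B)<n$. Otherwise the maximal line subbundle $\mathcal L$ is unique, and every other one has $2\deg\mathcal L'-\deg B\le-\iota(B)$. By genericity, $\mathcal L$ satisfies none of the $n$ conditions at $Ga_{i+1}$. After imposing them, $\mathcal L$ contributes $\iota(B)-n$, and any other subbundle contributes at most $n-\iota(B)$. So $\iota$ drops by $n$. The remaining conditions raise it by at most $n$, which proves (5.3).

For the unspecialized bundles, (5.3) applies at every step. Hence $\iota(B_i)\le3n$.

Now let $i\ge k$, and let $\mathbb K_i$ be the algebraic closure of the field generated by the generators of $\mathbb F_i$ other than $s$. If $s_0\in\mathbb P^1(\mathbb K_i)$, then (5.3) applies to $B_i^{s_0}$. If not, $s_0$ is transcendental over $\mathbb K_i$. In that case $\iota(B_i^{s_0})=\iota(B_i)\le3n$, and so $\iota(B_{i+1}^{s_0})\le5n$.

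Since $\iota(B_i^{s_0})\le2nk$ for $i\le k$, induction gives the bound $\max(2nk,5n)$. ∎

### 5.3 The height estimate

Let $R$ be a finite-dimensional $\mathbb K$-space. A subspace $W\subset R\otimes\mathbb K(s)$ defines a subbundle of the trivial bundle on the $s$-line. Its *height* $\operatorname{ht}W$ is minus the degree of that subbundle, or equivalently the degree of its coprime Plücker coordinates. We use two properties.

**(A)** If $W$ is spanned by polynomial vectors of degree at most $d$, then $\operatorname{ht}W\le d\dim W$.

**(B)** If $R'\subset R$ is a $\mathbb K$-subspace, then $\operatorname{ht}\big(W\cap(R'\otimes\mathbb K(s))\big)\le\operatorname{ht}W$. Indeed, the quotient of the two subbundles embeds in the trivial bundle with fibre $R/R'$, so its degree is at most $0$.

**Proposition 5.4.** *There is a constant $C$ such that, for all $t\ge k$,*
$$H_t\le C\max_{0\le l\le N}\deg_s\Theta^{t+l}\varphi.$$

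*Proof.* We estimate from both sides the height of a space of sections of $\operatorname{Sym}^rV_t$.

*Step 1: a subsheaf of bounded colength.* Put $\mathcal L^l=\mathcal L_t(\Theta^{t+l}\varphi)$, and let $\mathcal F_t=\sum_{l=0}^N\mathcal L^l\subset\operatorname{Sym}^rV_t$. For $t=0$ this sheaf contains $\operatorname{Sym}^rV_0(-Y)$, for some effective divisor $Y$ supported on $\Lambda$. Applying $\tau^t$ and then (3.6), we obtain
$$\operatorname{Sym}^rV_t(-Y_t)\subset\mathcal F_t\subset\operatorname{Sym}^rV_t,\qquad Y_t=\tau^tY+r\Delta.\tag{5.4}$$
The degree of $Y_t$ does not depend on $t$. By (5.2), $Y_t$ is defined over $\mathbb K$ and avoids the nodes of index at most $t$.

*Step 2: vanishing of cohomology.* Let $E$ be a divisor supported on $\Sigma$, of degree $rnt+m_0$. We claim that for a large constant $m_0$, independent of $t$,
$$H^1\big(\operatorname{Sym}^rV_t^{s_0}(E-Y_t)\big)=0\quad\text{for all }s_0,\tag{5.5}$$
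$$H^0(\mathcal F_t(E))=\sum_lH^0(\mathcal L^l(E)).\tag{5.6}$$
The curve $\mathcal C$ has genus at most one. By Serre duality, a bundle on it has no $H^1$ if all its quotient line bundles have positive degree.

Riemann–Roch gives $\iota\ge-2$ for every rank two bundle on $\mathcal C$. With Lemma 5.3, this shows that $V_t^{s_0}$ is an extension of two line bundles of degrees $-nt+O(1)$, uniformly in $s_0$. So its $r$th symmetric power is filtered by line bundles of degrees $-rnt+O(1)$. This proves (5.5).

For (5.6), let $\mathcal K$ be the kernel of $\bigoplus_l\mathcal L^l\to\mathcal F_t$. It has rank $N-r$, and we may assume $N>r$. By (3.7), $\deg\mathcal L^l=-rnt+O(1)$. By (5.4), $\deg\mathcal F_t=-(r+1)rnt+O(1)$. Hence $\deg\mathcal K=-(N-r)rnt+O(1)$.

A subbundle of $\mathcal K$ of corank one embeds in $\bigoplus_l\mathcal L^l$, so its degree is at most $-(N-r-1)rnt+O(1)$. Every quotient line bundle of $\mathcal K$ therefore has degree at least $-rnt-O(1)$. Thus $H^1(\mathcal K(E))=0$, which proves (5.6).

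*Step 3: the upper bound.* Consider the $\mathbb K$-spaces
$$R=H^0(\operatorname{Sym}^rV_0(E)),\qquad R'=H^0(\operatorname{Sym}^rV_0(E-Y_t)),$$
and the following subspaces of $R\otimes\mathbb K(s)$:
$$W=H^0(\mathcal F_t(E)),\qquad W'=H^0(\operatorname{Sym}^rV_t(E-Y_t)).$$

Scale $\Theta^{t+l}\varphi$ to have coprime coefficients in $\mathbb K(\lambda)[s]$. Its zeros and poles on $\mathcal C$ then lie in $\mathcal C(\mathbb K)$, as do the nodes and the points of $E$. So $H^0(\mathcal L^l(E))$ has a basis of the form $f\,\Theta^{t+l}\varphi$ with $f\in\mathbb K(\lambda)$. Its dimension is bounded, by (3.7). From (5.6) and (A),
$$\operatorname{ht}W\le C\max_l\deg_s\Theta^{t+l}\varphi.$$
Since $Y_t$ avoids the nodes of index at most $t$, (5.4) gives $W'=W\cap(R'\otimes\mathbb K(s))$. By (B), the same bound holds for $\operatorname{ht}W'$.

*Step 4: the lower bound.* At a node $p$, the stalk of $\operatorname{Sym}^rV_0/\operatorname{Sym}^rV_t^{s_0}$ is a quotient of the fixed space of forms modulo $\varepsilon^r$. By (3.5) it has constant dimension and depends only on $\kappa_p(s_0)$, through a nonconstant morphism from $\mathbb P^1$ to a Grassmannian. These quotients therefore form a bundle $\mathcal Q_p$ on the $s$-line with
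$$\deg\mathcal Q_p\ge\deg_s\kappa_p.$$

By (5.5), the evaluation map from $R'$ to $\bigoplus_p\mathcal Q_p$ is surjective at **every** $s_0$. Its kernel is the subbundle defined by $W'$. The nodes $a_k,b_1,\dots,b_t$ all occur in the sum, so
$$\operatorname{ht}W'=\sum_p\deg\mathcal Q_p\ge\deg_sv_k+\sum_{j\le t}d_j=H_t.$$
Together with Step 3, this proves the proposition. ∎

### 5.4 End of the proof of Theorem 2.5

Let $N'=N+m+1$. Propositions 5.1(a) and 5.4 give a constant $C>0$ such that
$$H_t\le C\,(d_{t+1}+\dots+d_{t+N'})=C\,(H_{t+N'}-H_t)\qquad(t\ge k).$$
Hence $H_{t+N'}\ge(1+1/C)H_t$. Since $H_t$ is nondecreasing and $H_k\ge1$, there are $c>0$ and $\vartheta>1$ with $H_t\ge c\,\vartheta^t$.

By (3.4), $H_t\le1+4t^2D(t)$. Therefore $\liminf t^{-1}\log D(t)\ge\log\vartheta>0$. This proves (i) ⇒ (iii) and completes the proof of the theorem. ∎

## 6 Examples

**Example 6.1 (folding).** For a scalar equation $z=f(x,y;a)$, solve $Q(x,y,c,z;a,\sigma(a))=0$ for $c=S(x;a,y)$. This is the folding function of [9], where it entered through an ansatz. By (4.5), vanishing entropy forces one of two alternatives:

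- $S$ is a Möbius transformation of $y$, and its matrix satisfies (2.1);
- $S$ is independent of $y$ and equals $\gamma(\sigma(a))$, with $\gamma$ as in (4.3).

So one rational identity decides whether the entropy vanishes. For instance, H1 with $z=x+y^{-2}$ gives $S=y+(a-\sigma(a))y^2$, and the entropy is positive.

For Q4 with the Dirichlet condition $z=x$, the function $S$ is an invertible Möbius transformation of $y$, as one sees at $x=0$. By Proposition 4.1, this condition has positive entropy whenever $\sigma^2\notin G$.

**Example 6.2 (singular boundaries).** For Q4, take $X=\mathcal C$, $x=\operatorname{sn}\theta$ and $\tau\theta=\theta+b_1-a_1$. The singular solutions of Q4 [2, 5] give
$$L(y,\operatorname{sn}\theta;a,\lambda)[\operatorname{sn}(\theta+\lambda)]=\operatorname{sn}(\theta+\lambda-a),$$
independently of $y$. Applying this to both edges of the triangle shows that $\gamma(\lambda)=\operatorname{sn}(\theta+\lambda)$ satisfies $\tau\gamma=M[\gamma]$. This boundary is therefore integrable for every $\sigma$.

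The values $x_0,c_1,x_1$ are $\operatorname{sn}\theta$, $\operatorname{sn}(\theta+b_1)$, $\operatorname{sn}(\theta+b_1-a_1)$. They form one step of the staircase of singular edges in [5]. Thus the Atkinson–Joshi boundary is a rank one solution of the same equation (2.1) that governs the boundaries of [9].

**Example 6.3 (dressing).** Start from a three-point boundary of mirror type. Apply the Bäcklund transformation with a general constant label $\mu$, and let $w$ be the new value above $x_0$. The new solution obeys a three-point boundary with state $(\eta,w)$, where $\tau w=M(\mu)[w]$. As in Sklyanin's dressing [17], its boundary matrix is
$$L(w,x_0;\mu,\sigma\lambda)\,K(\lambda)\,L(w,x_0;\mu,\lambda)^{-1}.$$
It has $2n$ new points of positive defect. Iterating gives integrable boundaries whose matrices have arbitrarily high degree in $\lambda$.

## 7 Conclusions and outlooks

For the ABS equations, the 3D boundary consistency of [9] and Sklyanin's zero curvature condition are both equivalent to vanishing entropy, even when the boundary has an arbitrary finite stencil and internal degrees of freedom. For boundaries of mirror type, the folding construction and the involutivity of $\sigma$ modulo $G$ are consequences. The only other integrable boundaries are those of singular type.

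Two hypotheses limit the result. We assumed $\sigma\notin G$; without this, the nodes collide in pairs and the bundles $V_t$ would have to be defined by first-order jets. We also took generic labels, which matches the consistency condition since that condition is an identity in the labels. We have not proved the corresponding statement for a boundary given at a single pair of constant labels. That problem, and the analogue for equations of Boussinesq type, seem the natural next steps.
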